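\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\F{{\mathcal{F}}}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Free multiplicities on Coxeter arrangements\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of determining the free multiplicities on a fixed arrangement was
raised in \cite{ATW1}. It has been solved, by linear inequalities and
congruences, for the Coxeter arrangement of type $A_3$. We prove that no such
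solution exists in type $B_3$, and that the general problem is as hard as
Hilbert's tenth problem. The key is a two-parameter linear family of
multiplicities on $B_3$ whose free members are lattice points of a parabola.
We deduce that every recursively enumerable set is a coordinate projection of
a linear section of the set of free multiplicities on one fixed Coxeter
arrangement. We also show that no algorithm decides whether a partitioned
arrangement has a free multiplicity which is constant on each block.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
Let $\K$ be a field of characteristic zero and $S=\K[x_1,\ldots,x_\ell]$. An
\textit{arrangement} $\A$ is a finite set of linear hyperplanes
$H=\ker\alpha_H$ in $\K^\ell$. A \textit{multiplicity} on $\A$ is a function
$m:\A\to\Z_{>0}$. We put $|m|=\sum_H m(H)$, and we often specify the
\textit{multiarrangement} $(\A,m)$ by the polynomial
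$Q(\A,m)=\prod_H\alpha_H^{m(H)}$. Ziegler \cite{Z} attached to it the module
$$
D(\A,m)=\{\theta\in\mathrm{Der}_\K(S)\mid
\alpha_H^{m(H)}\text{ divides }\theta(\alpha_H)\text{ for every }H\in\A\}.
$$
When this module is free, $m$ is called a \textit{free multiplicity}. The
degrees of the coefficients of a homogeneous basis then form the multiset
$\exp(\A,m)$ of \textit{exponents}, whose sum is $|m|$. The subject of this
article is the set
$$
\F(\A):=\{m\in\Z_{>0}^{\A}\mid m\text{ is a free multiplicity on }\A\}.
$$

Abe, Terao and Wakefield \cite{ATW1} proved addition-deletion theorems for
multiarrangements and applied them to two problems: to determine $\F(\A)$, and
to recognize the \textit{totally non-free} arrangements, those with
$\F(\A)=\emptyset$. The arrangements for which every multiplicity is free were
found in \cite{ATY}. The set $\F(\A)$ has been determined for the deleted $A_3$
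arrangement \cite{A1}, for the $X_3$ arrangements \cite{DW} and for the Coxeter
arrangement of type $A_3$ \cite{DFMS}. For braid arrangements of higher rank,
its intersection with a large cone is known \cite{ANN,D}. In each of these
cases the answer is a \textit{semilinear} set, that is, a finite union of sets
cut out by linear inequalities and congruences. We show that this pattern ends
at the next Coxeter arrangement.

Let $\B_\ell$ be the Coxeter arrangement of type $B_\ell$, which consists of the
hyperplanes $x_i=0$ and $x_i=\pm x_j$. We write $x,y,z$ for $x_1,x_2,x_3$.

\begin{define}
For positive integers $n$ and $s$, define a multiplicity $\mu_{n,s}$ on $\B_3$ by
$$
Q(\B_3,\mu_{n,s})=x^{n}\,y^{n+2s-1}\,z^{n}\,(x-y)^{s+3}\,(x+y)^{s}\,
(x^2-z^2)\,(y^2-z^2)^{s}.
$$
Extend it to $\B_\ell$ $(\ell\ge3)$ by the value $1$ on all other hyperplanes.
\label{mu}
\end{define}

\begin{theorem}[Squaring]
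Let $\ell\ge3$ and $s\ge2$, and let $n\ge2$ be even. Then $(\B_\ell,\mu_{n,s})$
is free if and only if
$$
n=\frac{s(s-1)}{2}.
$$
In this case it is inductively free, with exponents $n+2s+1$, $n+2s+1$,
$n+2s+2$ and $2j-1$ $(4\le j\le\ell)$.
\label{squaring}
\end{theorem}

By a \textit{coset} we mean a coset of a subgroup of $\Z^\A$. Cosets are the
nonempty solution sets of systems of linear equations and congruences.

\begin{cor}
Let $\ell\ge3$.
\begin{itemize}
\item[(i)] The set $\F(\B_\ell)$ is not semilinear.
\item[(ii)] Multiplication is existentially definable in the structure
$(\Z_{>0};1,+,\F(\B_\ell))$. The existential theory of this structure is
undecidable.
\item[(iii)] Given a coset $L$ and an integer $M$, written in binary, it is
NP-hard to decide whether some $m\in L\cap\F(\B_\ell)$ has value less than $M$
on the hyperplane $x+y=0$.
\end{itemize}
\label{single}
\end{cor}

Let $\B_3^k$ be the product of $k$ copies of $\B_3$, which is again a Coxeter
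arrangement. For large $k$, its free multiplicities encode all of Diophantine
arithmetic.

\begin{theorem}[Universality]
There are an integer $k$ and a hyperplane $H\in\B_3^k$ with the following
property. For every recursively enumerable set $R\subset\Z_{>0}$ there is a
coset $L$ such that
$$
R=\{m(H)\mid m\in L\cap\F(\B_3^k)\}.
$$
In particular, for this fixed arrangement, no algorithm decides whether a given
coset contains a free multiplicity.
\label{universality}
\end{theorem}

For products of copies of $A_3$ the same problem is decidable, by \cite{DFMS}
and the decidability of Presburger arithmetic. If the arrangement is allowed to
vary, then the linear conditions in Theorem \ref{universality} can be replaced
by equalities $m(H)=m(H')$ alone.

\begin{theorem}[Undecidability]
No algorithm decides, given an arrangement $\A$ defined over $\mathbb{Q}$ and a
partition of $\A$, whether $\A$ has a free multiplicity which is constant on
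each block.
\label{undecidability}
\end{theorem}

Equivalently, given pairwise coprime squarefree products $f_1,\ldots,f_p$ of
rational linear forms, one cannot decide whether $f_1^{m_1}\cdots f_p^{m_p}$
defines a free multiarrangement for some $m_1,\ldots,m_p\ge1$.

\begin{rem}
These results have two limits. First, the arrangements in Theorems
\ref{universality} and \ref{undecidability} are reducible, and we do not know
whether total non-freeness itself, with no partition, is decidable. Second, we
do not settle the central problem of the subject, Terao's conjecture that the
freeness of a simple arrangement depends only on its intersection lattice. That
conjecture fails over $\mathbb{F}_{121}$ \cite{Ts} and remains open in
characteristic zero.
\end{rem}

The proof of Theorem \ref{squaring} has two steps. We locate a jump of the
exponents in a family of multiplicities on $\B_2$, and we then use the Euler
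multiplicity of \cite{ATW1} to turn that jump into freeness in rank three.
Detecting jumps in rank two by a determinant goes back to \cite{WY}.
Multiplicities on $\B_2$ are studied in \cite{A2,FWY,Mae}, and our family was
found by perturbing the multiplicities treated by integral formulas in
\cite{FWY}.

The article is organized as follows. Section 1 states the known results that we
use. Section 2 computes the exponents in rank two, and Section 3 proves Theorem
\ref{squaring}. Section 4 expresses addition of integers through the freeness of
subarrangements of $\B_3$. Section 5 proves Corollary \ref{single} and Theorems
\ref{universality} and \ref{undecidability}.

\section{Preliminaries}
For an intersection $X$ of hyperplanes of $\A$, let $(\A_X,m_X)$ consist of the
hyperplanes containing $X$, with their multiplicities. Multiarrangements of rank
at most two are free \cite{Z}. If $X$ has codimension two, let $d_1^X,d_2^X$ be
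the nonzero exponents of $(\A_X,m_X)$.

Fix $H_0\in\A$. The \textit{deletion} $(\A',m')$ is obtained by lowering
$m(H_0)$ by one, and discarding $H_0$ if its multiplicity becomes zero. Put
$\A''=\{H_0\cap H\mid H\in\A\setminus\{H_0\}\}$. For $X\in\A''$, the rank two
part of $D(\A_X,m_X)$ has a homogeneous basis $\theta_X,\psi_X$ such that
$\alpha_{H_0}$ divides $\psi_X$ but not $\theta_X$
\cite[Proposition 2.1]{ATW1}. The \textit{Euler multiplicity} is
$m^*(X)=\deg\theta_X$. The next statement combines Theorems 0.4, 0.6 and 0.7 of
\cite{ATW1}.

\begin{theorem}
Suppose that $(\A',m')$ is free. Then $(\A,m)$ is free if and only if
$(\A'',m^*)$ is free and $\exp(\A'',m^*)\subset\exp(\A',m')$ as multisets. In
this case $\exp(\A,m)$ arises from $\exp(\A',m')$ by adding one to the remaining
exponent.
\label{AD}
\end{theorem}

The \textit{inductively free} multiarrangements are those built from empty
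arrangements by such additions, with inductively free restrictions
\cite[Definition 0.9]{ATW1}. By Theorem \ref{AD} they include all
multiarrangements of rank at most two.

In a multiarrangement of rank two, call $H$ \textit{dominant} if
$2m(H)\ge|m|-1$. In the following lemma, (1) is in \cite{WY}, (2) is the theorem
of Wakamiko \cite{W}, and (3) is in \cite[Remark 0.3, Proposition 4.1]{ATW1}.
Part (4) is immediate from the definition.

\begin{lemma}
\begin{itemize}
\item[(1)] If $H$ is dominant in a multiarrangement of rank two, then the
exponents are $(m(H),|m|-m(H))$.
\item[(2)] For three lines in $\K^2$ such that $2m(H)\le|m|+1$ for all $H$, the
exponents are $(\lfloor|m|/2\rfloor,\lceil|m|/2\rceil)$.
\item[(3)] Let $X\in\A''$ and $H_1\in\A_X\setminus\{H_0\}$. If $|\A_X|=2$, or
$m_X\equiv1$, or $H_1$ is dominant in $(\A_X,m_X)$, then $m^*(X)=m(H_1)$.
\item[(4)] If $X\in\A''$ and $d_1^X=d_2^X$, then $m^*(X)=d_1^X$.
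\end{itemize}
\label{ranktwo}
\end{lemma}

For an arrangement $\A$ in $\K^3$, call the hyperplanes whose equations involve
only $x$ and $y$ its \textit{base} $\A_0$. We need the rank three case of
\cite[Theorem 5.10]{ATW1}.

\begin{theorem}
Let $\A$ have rank three and let $\A_0$ have rank two. Suppose that the
intersection $X$ of any two hyperplanes of $\A\setminus\A_0$ lies in some
$H\in\A_0$, and that
$$
m(H)\ \ge\sum_{K\in\A_X\setminus\A_0}m(K)-1 .
$$
Then $(\A,m)$ is inductively free. Its exponents are the two nonzero exponents
of the base together with $\sum_{K\in\A\setminus\A_0}m(K)$.
\label{supersolvable}
\end{theorem}

The following facts are from \cite[Section 1 and Corollary 4.6]{ATW2}.

\begin{prop}
\begin{itemize}
\item[(1)] If $(\A,m)$ is free, then so is every $(\A_X,m_X)$.
\item[(2)] A product of multiarrangements is free if and only if each factor is
free.
\item[(3)] If $(\A,m)$ is free in $\K^3$ with exponents $(d_1,d_2,d_3)$, then
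$$
\sum_{\mathrm{codim}\,X=2}d_1^Xd_2^X=d_1d_2+d_1d_3+d_2d_3 .
$$
Hence the left side is at most $|m|^2/3$, with equality only if $d_1=d_2=d_3$.
\end{itemize}
\label{local}
\end{prop}

Finally, we use the theorem of Davis, Putnam, Robinson and Matiyasevich; see
\cite{Da}.

\begin{theorem}
Every recursively enumerable subset of $\Z_{>0}^{\,j}$ is a coordinate
projection of the set of zeros, in positive integers, of a polynomial with
integer coefficients. In particular, no algorithm decides whether such a
polynomial has a zero in positive integers.
\label{DPRM}
\end{theorem}

\section{Exponents}
In this section and the next, $n\ge2$ is even, $s\ge2$, and
$$
b:=n+2s-1 .
$$
For $a\in\{n,n+1\}$, let $N_a$ be the multiarrangement in $\K^2$ defined by
$$
x^a\,y^b\,(x-y)^{s+3}\,(x+y)^s .
$$
The total multiplicity of $N_n$ is $2b+4$, and that of $N_{n+1}$ is $2b+5$.

\begin{prop}
We have $\exp N_{n+1}=(b+2,b+3)$ and
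$$
\exp N_n=\begin{cases}
(b+1,b+3)&\text{if }2n=s(s-1),\\
(b+2,b+2)&\text{otherwise.}
\end{cases}
$$
\label{exponents}
\end{prop}

\noindent\textbf{Proof.}
We compute the homogeneous part $D(N_a)_{b+1}$. For a derivation $\theta$ of
degree $b+1$, let $f(w)$ and $g(w)$ be the values of $\theta(x)$ and $\theta(y)$
at $(x,y)=(w,1)$. These are polynomials of degree at most $b+1$. The derivation
lies in $D(N_a)$ exactly when
\begin{equation}
\deg g\le1,\qquad w^a\mid f,\qquad (w-1)^{s+3}\mid f-g,\qquad (w+1)^s\mid f+g .
\label{conditions}
\end{equation}
Put $T_c(w)=f(c)+f'(c)(w-c)$. The three exponents in (\ref{conditions}) are at
least two. So (\ref{conditions}) is equivalent to
$$
T_0=0,\qquad T_1=g,\qquad T_{-1}=-g,\qquad
w^{a-2}(w-1)^{s+1}(w+1)^{s-2}\mid f'' .
$$
Define
$$
h(t)=t^{n-2}(t-1)^{s+1}(t+1)^{s-2}=t^{n-2}(t^2-1)^{s-2}(t-1)^3 .
$$
This polynomial has degree $b-2$, while $\deg f''\le b-1$. Thus the divisibility
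condition says that $f''(t)=(p_0+p_1t)h(t)$ with $p_0,p_1\in\K$, where $p_0=0$
if $a=n+1$. The conditions $T_0=0$ and $T_1=g$ recover $f$ and $g$ from
$(p_0,p_1)$. The only condition left is $T_1+T_{-1}=0$.

Since $T_0=0$, we have $T_c(w)=\int_0^c(w-t)f''(t)\,dt$, where polynomials are
integrated formally. For a polynomial $P$, put
$$
\Lambda(P)=\int_0^1P(t)\,dt+\int_0^{-1}P(t)\,dt=\int_0^1(P(t)-P(-t))\,dt ,
$$
and let $M_i=\Lambda(t^ih)\in\mathbb{Q}$. Then $T_1+T_{-1}=0$ means
$\Lambda(f'')=\Lambda(tf'')=0$. Hence $D(N_n)_{b+1}$ is isomorphic to the space
of solutions of
\begin{equation}
\begin{pmatrix}M_0&M_1\\ M_1&M_2\end{pmatrix}
\begin{pmatrix}p_0\\ p_1\end{pmatrix}=0 ,
\label{hankel}
\end{equation}
and $D(N_{n+1})_{b+1}$ is isomorphic to the subspace on which $p_0=0$.

Let $J_j=\int_0^1t^{n-1+2j}(1-t^2)^{s-2}\,dt$, a positive rational number, and
let $\varepsilon=2(-1)^s$. The functional $\Lambda$ sees only the odd part of a
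polynomial. Since $n$ is even and $(t-1)^3=(t^3+3t)-(3t^2+1)$, we get
$$
M_0=\varepsilon(J_1+3J_0),\qquad M_1=-\varepsilon(3J_1+J_0),\qquad
M_2=\varepsilon(J_2+3J_1).
$$
In particular $M_1\ne0$. Therefore $D(N_{n+1})_{b+1}=0$, and both exponents of
$N_{n+1}$ are at least $b+2$. Their sum is $2b+5$, which proves the first
assertion.

Put $q=n/2$. The substitution $u=t^2$ shows that $2J_j$ is the beta integral
$B(q+j,s-1)$. Hence
$$
\rho:=\frac{J_1}{J_0}=\frac{q}{q+s-1},\qquad
\frac{J_2}{J_1}=\frac{q+1}{q+s}=\rho+\frac{s-1}{(q+s-1)(q+s)} .
$$
Using the identity $\rho(\rho+3)^2-(3\rho+1)^2=(\rho-1)^3$, we obtain
\begin{align*}
\frac{M_0M_2-M_1^2}{4J_0^2}
&=\rho(\rho+3)\Bigl(\frac{J_2}{J_1}+3\Bigr)-(3\rho+1)^2\\
&=(\rho-1)^3+\frac{\rho(\rho+3)(s-1)}{(q+s-1)(q+s)}\\
&=\frac{(s-1)\bigl[\,q(4q+3s-3)-(s-1)^2(q+s)\bigr]}{(q+s-1)^3(q+s)}\\
&=\frac{(s-1)\bigl(4q-s(s-1)\bigr)}{(q+s-1)^2(q+s)} .
\end{align*}
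The last step holds because the bracket equals $(4q-s(s-1))(q+s-1)$.

If $2n\ne s(s-1)$, then (\ref{hankel}) has no nonzero solution. Both exponents
of $N_n$ are then at least $b+2$, so both are equal to $b+2$. If $2n=s(s-1)$,
then the matrix in (\ref{hankel}) has rank one, so $\dim D(N_n)_{b+1}=1$. An
exponent smaller than $b+1$ would make this dimension at least two. So the
smaller exponent is $b+1$ and the larger is $b+3$. \owari

\section{Squaring}
We first treat $\ell=3$. Write $\mu=\mu_{n,s}$ and take $H_0=\{z=0\}$. Let
$(\B_3,\mu')$ be the deletion and let $(\B_3'',\mu^*)$ be the restriction with
its Euler multiplicity.

\begin{lemma}
The deletion $(\B_3,\mu')$ is inductively free. Its exponents are the two
exponents of $N_n$ together with $b+2$.
\label{deletion}
\end{lemma}

\noindent\textbf{Proof.}
The base is $N_n$. The other hyperplanes are $z=0$, $z=\pm x$ and $z=\pm y$.
Their multiplicities are $n-1$, $1$ and $s$, with total $(n-1)+2+2s=b+2$. We
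check the inequalities of Theorem \ref{supersolvable}.
\begin{itemize}
\item The hyperplanes $z=0$ and $z=\pm x$ meet inside $x=0$, and
$n\ge(n-1)+2-1$.
\item The hyperplanes $z=0$ and $z=\pm y$ meet inside $y=0$, and
$b\ge(n-1)+2s-1$.
\item One of $z=\pm x$ and one of $z=\pm y$ meet inside $x=y$ or inside $x=-y$,
in a line contained in no further hyperplane. The multiplicities $s+3$ and $s$
are both at least $1+s-1$.
\end{itemize}
These are all the intersections that have to be considered. \owari

\begin{lemma}
The restriction $(\B_3'',\mu^*)$ is $N_{n+1}$.
\label{restriction}
\end{lemma}

\noindent\textbf{Proof.}
The arrangement $\B_3''$ consists of the four lines $x=0$, $y=0$ and $x=\pm y$
in $H_0$. Each of the last two lies on only two hyperplanes of $\B_3$. By Lemma
\ref{ranktwo}(3), their Euler multiplicities are $s+3$ and $s$.

The localization at $y=z=0$ is $y^bz^n(y^2-z^2)^s$, of total multiplicity
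$2b+1$. The hyperplane $y=0$ is dominant, so the Euler multiplicity is $b$.

The localization at $x=z=0$ is $x^nz^n(x^2-z^2)$. In the variables $x$ and $z$,
a member of degree $n$ of its module has the form
$\lambda x^n\partial_x+\lambda'z^n\partial_z$ with $\lambda,\lambda'\in\K$.
The condition along $z=x$ gives $\lambda=\lambda'$. As $n$ is even, the
condition along $z=-x$ gives $\lambda=-\lambda'$. So there is no nonzero member
of degree $n$, and the exponents are $(n+1,n+1)$. By Lemma \ref{ranktwo}(4), the
Euler multiplicity is $n+1$. \owari

\noindent\textbf{Proof of Theorem \ref{squaring}.}
Let $\ell=3$. By Proposition \ref{exponents} and the two lemmas,
$\exp(\B_3'',\mu^*)=(b+2,b+3)$ and
$$
\exp(\B_3,\mu')=\begin{cases}
(b+1,b+2,b+3)&\text{if }2n=s(s-1),\\
(b+2,b+2,b+2)&\text{otherwise.}
\end{cases}
$$
The inclusion required in Theorem \ref{AD} holds in the first case and fails in
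the second. In the first case $(\B_3,\mu)$ is inductively free with exponents
$(b+2,b+2,b+3)$, as asserted.

Now let $\ell\ge4$. If $(\B_\ell,\mu)$ is free, then so is its localization at
$x=y=z=0$, and hence $2n=s(s-1)$. Conversely, suppose that $(\B_{\ell-1},\mu)$
is inductively free. Regard it as a multiarrangement in $\K^\ell$, and add the
$2\ell-1$ hyperplanes involving $x_\ell$ one at a time, each with multiplicity
one.

Let $H_0$ be the hyperplane being added. Any two of the new hyperplanes meet
inside a hyperplane of $\B_{\ell-1}$. So the projection $H_0\to\K^{\ell-1}$
identifies the restricted arrangement with $\B_{\ell-1}$. A member $X$ of the
restricted arrangement lies on exactly one $H_1\in\B_{\ell-1}$ and on at most
three new hyperplanes. If $\mu(H_1)=1$, then all multiplicities at $X$ are one.
If $\mu(H_1)\ge2$, then $H_1$ is dominant at $X$. In either case the Euler
multiplicity of $X$ is $\mu(H_1)$.

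Thus every restriction is $(\B_{\ell-1},\mu)$. By Theorem \ref{AD}, after $i$
additions the multiarrangement is inductively free, and its exponents are those
of $(\B_{\ell-1},\mu)$ together with $i$. Take $i=2\ell-1$ and use induction on
$\ell$. \owari

\begin{example}
For $(n,s)=(6,4)$, the multiarrangement
$$
x^6y^{13}z^6(x-y)^7(x+y)^4(x^2-z^2)(y^2-z^2)^4
$$
is free with exponents $(15,15,16)$. Here
$$
(M_0,M_1,M_2)=\varepsilon\,\bigl(\tfrac{7}{120},-\tfrac{5}{120},\tfrac{25}{840}\bigr),
$$
and both sides of the identity in Proposition \ref{local}(3) are equal to $705$.
For $s=4$ and every other even $n$, the multiplicity $\mu_{n,4}$ is not free.
\end{example}

The formula in Definition \ref{mu} defines an affine map
$(n,s)\mapsto\mu_{n,s}$ on all of $\Z^2$. For $(r,q)\in\Z^2$ put
$$
\nu_{r,q}:=\mu_{8q-2r,\,4r}\in\Z^{\B_\ell}.
$$

\begin{cor}
We have $\nu_{r,q}\in\F(\B_\ell)$ if and only if $r\ge1$ and $q=r^2$.
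\label{square}
\end{cor}

\noindent\textbf{Proof.}
The entries of $\nu_{r,q}$ are all positive exactly when $s=4r$ and $n=8q-2r$
are positive. In that case $s\ge4$ and $n\ge2$ is even. The equation
$2n=s(s-1)$ reads $16q-4r=16r^2-4r$. Finally, $r\ge1$ and $q=r^2$ imply $n>0$.
\owari

\section{Addition}
Theorem \ref{undecidability} allows no constraints other than equalities. So we
have to express the constants $1$ and $2$, and the addition of integers, through
freeness. For positive integers $u,v,w,c,e$, consider the following
multiarrangements, all supported on subarrangements of $\B_3$:
\begin{align*}
P_1(u,v,w)&=x^u\,(yz)^v\,\bigl((x-y)(x-z)\bigr)^w,\\
P_2(u,v,w,c)&=P_1(u,v,w)\cdot(y-z)^c,\\
P_3(c,e)&=(xyz)^c\,\bigl((x+y)(y+z)(x+z)\bigr)^e,\\
P_4(c,e)&=\bigl(x(x-y)(y-z)\bigr)^c\,\bigl(yz(x-z)\bigr)^e .
\end{align*}
The facts in this section are special cases of the classifications in
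\cite{A1,DFMS,DW}. We include short direct proofs.

\begin{lemma}
$P_1(u,v,w)$ is free if and only if $u\ge v+w-1$.
\label{lower}
\end{lemma}

\noindent\textbf{Proof.}
The inequality is sufficient by Theorem \ref{supersolvable}. For the converse,
let $D_1$ be the module of $x^uy^v(x-y)^w$ over $\K[x,y]$, and let $D_2$ be the
module of $x^uz^v(x-z)^w$ over $\K[x,z]$. Both are free. Let $S=\K[x,y,z]$, and
let $I_i\subset S$ be the homogeneous ideal generated by the elements
$\theta(x)/x^u$ with $\theta\in D_i$. There is an exact sequence
$$
0\to D(P_1)\to(S\otimes D_1)\oplus(S\otimes D_2)\to S\to S/(I_1+I_2)\to0 ,
$$
whose middle map sends $(\theta_1,\theta_2)$ to $(\theta_1(x)-\theta_2(x))/x^u$.

The derivations $x^u(x-y)^w\partial_x$ and $x^uy^v(\partial_x+\partial_y)$ show
that $(x-y)^w$ and $y^v$ lie in $I_1$. Likewise $z^v\in I_2$. So $S/(I_1+I_2)$
has finite length, and its projective dimension is three unless it is zero.

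If $D(P_1)$ is free, then this projective dimension is at most two. Hence
$I_1=S$ or $I_2=S$, and by symmetry we may assume $I_1=S$. Then some
$\theta\in D_1$ of degree $u$ has $\theta(x)=x^u$. Let $g(t)$ be the value of
$\theta(y)$ at $(1,t)$. We have $\deg g\le u$, $t^v\mid g$ and
$(t-1)^w\mid g-1$. Thus $g'$ is nonzero and is divisible by
$t^{v-1}(t-1)^{w-1}$. It follows that $u-1\ge v+w-2$. \owari

\begin{lemma}
Suppose that $u\ge v+w-1$. Then $P_2(u,v,w,2)$ is free if and only if
$u=v+w-1$.
\label{upper}
\end{lemma}

\noindent\textbf{Proof.}
Put $\sigma=v+w$ and $H_0=\{y=z\}$. By Theorem \ref{supersolvable} and Lemma
\ref{ranktwo}(1), the deletion $P_2(u,v,w,1)$ is free with exponents
$(u,\sigma,\sigma+1)$. The three localizations along $H_0$ have multiplicities
$(u,2)$, $(v,v,2)$ and $(w,w,2)$. By Lemma \ref{ranktwo}, the restriction
consists of three lines with Euler multiplicities $u$, $v+1$ and $w+1$. Its
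exponents are
$$
(\sigma,\sigma+1)\ \text{ if }u=\sigma-1,\qquad
(\sigma+1,\sigma+1)\ \text{ if }u=\sigma,\qquad
(u,\sigma+2)\ \text{ if }u>\sigma .
$$
Only in the first case are they contained in the multiset $(u,\sigma,\sigma+1)$.
Now apply Theorem \ref{AD}. \owari

\begin{lemma}
$P_3(c,1)$ and $P_4(c,1)$ are both free if and only if $c=2$.
\label{two}
\end{lemma}

\noindent\textbf{Proof.}
The arrangement $P_3(1,1)$ has three triple and six double intersections. So the
sum in Proposition \ref{local}(3) is $12=6^2/3$. If $P_3(1,1)$ were free, its
exponents would be $(2,2,2)$. This is impossible, because the Euler derivation
has degree one.

In $P_4(c,1)$, two triple intersections have exponents $(c,c+1)$ and the other
two have exponents $(c,2)$, by Lemma \ref{ranktwo}(1). The three double
intersections contribute $c^2+c+1$. The sum in Proposition \ref{local}(3) is
therefore $3c^2+7c+1$. Freeness requires this to be at most $3(c+1)^2$, that is,
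$c\le2$.

It remains to prove that both are free for $c=2$. A derivation
$x^2f_1\partial_x+y^2f_2\partial_y+z^2f_3\partial_z$ lies in $D(P_3(2,1))$
exactly when
$$
f_1+f_2\in(x+y),\qquad f_2+f_3\in(y+z),\qquad f_1+f_3\in(x+z).
$$
The map $(f_1,f_2,f_3)\mapsto(f_1+f_2,f_2+f_3,f_1+f_3)$ is an automorphism of
$S^3$. So this module is a direct sum of three principal ideals, and it is free.

For $P_4(2,1)$ take $H_0=\{y=z\}$. The deletion is free with exponents $(2,3,3)$
by Theorem \ref{supersolvable}. The localizations along $H_0$ have
multiplicities $(2,2)$, $(1,1,2)$ and $(2,1,2)$. By Lemma \ref{ranktwo}, the
restriction consists of three lines of Euler multiplicity $2$, and its exponents
are $(3,3)$. So $P_4(2,1)$ is free by Theorem \ref{AD}. \owari

\section{Applications}
Call a finite system of equations \textit{diagonal} if each equation is linear,
with integer coefficients and an integer constant term, in the unknowns
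$r_1,\ldots,r_k$ and their squares. The following reduction is classical.

\begin{lemma}
From a polynomial with integer coefficients one can compute a diagonal system
whose solutions in positive integers project onto the zeros of the polynomial in
positive integers.
\label{diagonal}
\end{lemma}

\noindent\textbf{Proof.}
Build up each monomial by successive products, with a new unknown for each
product. This leaves one linear equation and finitely many equations $w=uv$.
Replace each of the latter by $p=u+v$ and $p^2=u^2+v^2+2w$, where $p$ is a new
unknown. \owari

\noindent\textbf{Proof of Corollary \ref{single}.}
By Corollary \ref{square}, the relation $q=r^2$ on positive integers is
expressed by finitely many linear equations and one membership in
$\F(\B_\ell)$. With Lemma \ref{diagonal} and Theorem \ref{DPRM}, this proves
(ii).

Semilinear sets are exactly the sets definable in Presburger arithmetic
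\cite{GS}, and a semilinear subset of $\Z_{>0}$ is eventually periodic. If
$\F(\B_\ell)$ were semilinear, then the set of squares would be eventually
periodic. This proves (i).

Given positive integers $\alpha,\beta,\gamma$ in binary, it is NP-complete to
decide whether $r^2\equiv\alpha\pmod\beta$ has a solution with $0<r<\gamma$
\cite{MA}. Let $L=\{\nu_{r,q}\mid r,q\in\Z,\ q\equiv\alpha\bmod\beta\}$ and
$M=4\gamma$. The value of $\nu_{r,q}$ on $x+y=0$ is $4r$. So (iii) follows from
Corollary \ref{square}. \owari

\noindent\textbf{Proof of Theorem \ref{universality}.}
Choose a recursively enumerable set $U\subset\Z_{>0}^2$ such that every
recursively enumerable subset of $\Z_{>0}$ has the form $\{v\mid(v,i)\in U\}$
for some $i$. By Theorem \ref{DPRM} and Lemma \ref{diagonal}, $U$ is the
projection to $(r_1,r_2)$ of the positive solutions of a diagonal system in
unknowns $r_1,\ldots,r_{k-1}$. This fixes $k$. Let $H$ be the hyperplane $x=0$
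in the last factor of $\B_3^k$.

Define an affine map $\Phi:\Z^{2(k-1)}\to\Z^{\B_3^k}$ as follows. On the $j$-th
factor, for $j<k$, the function $\Phi(r,q)$ is $\nu_{r_j,q_j}$. On the last
factor it takes the value $r_1$ on $H$ and the value $1$ elsewhere. This last
multiplicity is free for every $r_1\ge1$ by \cite[Proposition 5.2]{ATW1}, which
says that a free simple arrangement stays free when the multiplicity of one
hyperplane is raised. By Proposition \ref{local}(2) and Corollary \ref{square},
$\Phi(r,q)$ is a free multiplicity if and only if $r_j\ge1$ and $q_j=r_j^2$ for
all $j<k$.

Let $R=\{v\mid(v,i)\in U\}$. If $R$ is empty, take $L=\{0\}$. Otherwise, replace
each $r_j^2$ by $q_j$ in the diagonal system and add the equation $r_2=i$. The
integer solutions of the resulting linear system form a coset $\Sigma$ in
$\Z^{2(k-1)}$. Then $L=\Phi(\Sigma)$ has the required property.

Finally, take $R$ to be non-recursive. For each $v$, the set
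$L_v=\{m\in L\mid m(H)=v\}$ is empty or a coset, and it can be computed from
$v$. It contains a free multiplicity if and only if $v\in R$. \owari

\noindent\textbf{Proof of Theorem \ref{undecidability}.}
Given a diagonal system in $r_1,\ldots,r_k$, we construct a partitioned
arrangement. It will have a free multiplicity constant on each block if and only
if the system has a solution in positive integers. By Theorem \ref{DPRM} and
Lemma \ref{diagonal}, this suffices. All unknowns below range over the positive
integers.

Replace each $r_j^2$ by a new unknown $q_j$. Introduce further unknowns
$n_j,s_j,b_j,c_j$ and the linear equations
\begin{equation}
n_j+2r_j=8q_j,\qquad s_j=4r_j,\qquad b_j+1=n_j+2s_j,\qquad c_j=s_j+3 .
\label{linear}
\end{equation}
Introduce also two unknowns $e$ and $\tau$, which will be forced to equal $1$
and $2$. When they have these values, $u=v$ is equivalent to $u=v+e-1$.
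Moreover, $u=v+w$ is equivalent to the existence of $p$ with $p=v+w-1$ and
$u=p+\tau-1$. Every linear equation can be written as an equality between two
nonempty sums of unknowns, with constants written as sums of copies of $e$. So,
after adding auxiliary unknowns, all our linear equations become a finite list
of equations of the form $u=v+w-1$.

Now form the product of the following multiarrangements, each in its own three
variables:
\begin{itemize}
\item[(a)] $P_1(e,e,e)$, $P_3(\tau,e)$ and $P_4(\tau,e)$;
\item[(b)] $P_1(u,v,w)$ and $P_2(u,v,w,\tau)$, for each equation $u=v+w-1$ in
the list;
\item[(c)] $x^{n_j}y^{b_j}z^{n_j}(x-y)^{c_j}(x+y)^{s_j}(x^2-z^2)^{e}
(y^2-z^2)^{s_j}$, for $1\le j\le k$.
\end{itemize}
The underlying arrangement $\A$ is defined over $\mathbb{Q}$. Each of its
hyperplanes is labelled by an unknown, and every unknown occurs as a label.
Partition $\A$ by labels. A multiplicity constant on each block is then the same
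thing as an assignment of positive integers to the unknowns. By Proposition
\ref{local}(2), it is free if and only if all the factors are free.

By Lemmas \ref{lower} and \ref{two}, the factors in (a) are free if and only if
$e=1$ and $\tau=2$. Given this, Lemmas \ref{lower} and \ref{upper} show that the
factors in (b) are free if and only if all equations in the list hold. Given
these equations, and in particular (\ref{linear}), the $j$-th factor in (c) is
$(\B_3,\nu_{r_j,q_j})$. By Corollary \ref{square}, it is free if and only if
$q_j=r_j^2$. So a free multiplicity constant on each block exists if and only if
the diagonal system has a solution in positive integers. \owari

\end{document}
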